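# The Communication Complexity of Secret Key Agreement on Bipartite Markov Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the least public discussion rate that achieves the multiterminal secrecy capacity for three families of noisy sources, with any number of users, arbitrary finite alphabets and unlimited interaction. The families are Markov trees whose edges carry equal mutual information (including all stationary Markov chains), weakly coupled Gibbs fields on symmetric bipartite graphs, and arbitrary bipartite Markov fields whose users also hold enough pairwise keys. In each case the answer is the omniscience rate minus a single-letter quantity, which we prove to be computable. For an arbitrary source with enough pairwise keys, the same quantity gives the saving over omniscience to within half the chromatic number. A source with three binary users shows that the exact formula can fail without bipartiteness.

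## I. Introduction

Csiszár and Narayan [1] found the secrecy capacity $C_S$ of a multiterminal source by letting every user recover the whole source, at a discussion rate $R_{CO}$. They left open the least rate $R_S$ that suffices, called the communication complexity.

For two users, Tyagi [2] expressed $R_S$ through a chain of auxiliary variables, and Liu, Cuff and Verdú [3] recast the expression as a concave envelope. For more users, lower bounds of Wyner type give conditions under which $R_S=R_{CO}$ [4], [5]. Chan, Mukherjee, Kashyap and Zhou [6] solved the pairwise independent network (PIN) and highlighted the problem of a computable single-letter characterization. Chan [7] then solved all hypergraphical sources. These solutions rely on the source being made of independent pieces that are shared without noise. To our knowledge, $R_S$ was unknown even for a binary symmetric Markov chain of general length.

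We prove that, for the three families above,
$$R_S=R_{CO}-\rho ,$$
where $\rho$ is the most entropy that a protocol on one sample can leave hidden while making all the users independent. For two users this is the formula of [2].

Two obstacles arise with more users. First, the converse must extract a protocol on one sample from a protocol on many. Kaspi's device of conditioning on one user's past and the other's future [8] does this for two users. We show that it works for two *teams* at capacity, because the users must then end up almost independent.

Second, every message must reach every user, and the users cannot pool their side information to decode it. We combine block-Markov forwarding [9] with cooperative data exchange [10]. This turns any protocol on any source into an omniscience problem for a hypergraphical source, and gives a general inner bound on the rate region.

We do not solve the problem for all sources. Section V describes what remains open.

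## II. Motivation

Let $Z_1,\dots,Z_m$ be a Markov chain of uniform bits with flip probability $0<p<1/2$, and let user $i$ observe $Z_i$. Write $H_b$ for the binary entropy function. Then $C_S=1-H_b(p)$ and $R_{CO}=mH_b(p)$.

Take $m=5$. If $Z_2$ and $Z_4$ were announced, the five observations would become independent. The users can therefore hope to reach capacity by recovering only $Z_2$ and $Z_4$. Our results show that they can, at the rates
$$r_1=r_5=0,\qquad r_2=r_4=H_b(p),\qquad r_3=H_b(2p(1-p))-H_b(p),$$
and that no scheme has a smaller total:
$$R_S=H_b(p)+H_b(2p(1-p)).\tag{2.1}$$
User 3 speaks only as a relay.

For $m=6$, no fixed choice of the observations to be recovered is optimal. It pays to decide interactively, sample by sample, whose observation stays hidden.

## III. Problem formulation

We use the model of [1], [6]. Each user $i\in V=\{1,\dots,m\}$, $m\ge2$, observes $n$ i.i.d. samples $Z_i^n$ of a finite source $Z_V\sim P$, and has independent private randomness. The users broadcast in turn for any finite number of rounds. Let $F_i$ denote the messages of user $i$ and $F$ the whole discussion.

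A key $K$ must be recovered by all users with error probability tending to zero, and must satisfy $\log|K|-H(K|F)=o(n)$. Here $|\cdot|$ is the alphabet size, and logarithms are binary. The region $\mathscr R$ consists of the tuples $(r_K,r_V)$ achievable with
$$\liminf \tfrac1n\log|K|\ge r_K,\qquad \limsup \tfrac1n\log|F_i|\le r_i .$$
It is closed. With $r(B)=\sum_{i\in B}r_i$,
$$R_S=\min\{r(V):(C_S,r_V)\in\mathscr R\}.$$

Define
$$T(Z_V)=\sum_iH(Z_i)-H(Z_V),\qquad \gamma=\frac{T(Z_V)}{m-1},$$
and define $T(Z_V|U)$ likewise. By [1], $R_{CO}=H(Z_V)-C_S$ and $C_S\le\gamma$. As in [4], the source is of *Type S* if $C_S=\gamma$. In that case
$$R_{CO}=\sum_i\,[H(Z_i)-C_S].\tag{3.1}$$

**Definition 3.1.** A *protocol* for $Z_V$ is a finite sequence $U=(U_1,\dots,U_k)$ of finite random variables with speakers $i_1,\dots,i_k$, such that each $U_\tau-(Z_{i_\tau},U^{\tau-1})-Z_V$ is a Markov chain. It is *decoupling* if $T(Z_V|U)=0$. Let $\mathcal H$ be the closure of the set of vectors $(H(Z_i|U))_{i\in V}$ over decoupling protocols, and let
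$$\rho=\max_{h\in\mathcal H}\sum_i h_i .$$

Conditioning on $U^{\tau}$ multiplies $P$ by a product $\prod_if_i(z_i)$. Put
$$I_{\tau j}=I(U_\tau\wedge Z_j\mid U^{\tau-1}).$$
The speaker has the largest value, $I_{\tau i_\tau}=I(U_\tau\wedge Z_V|U^{\tau-1})$. The chain rule therefore gives
$$T(Z_V)-T(Z_V|U)=\sum_\tau\sum_{j\ne i_\tau}I_{\tau j}.\tag{3.2}$$
The discussion $F$ is itself a protocol for $Z_V^n$.

**Definition 3.2.** A set $B\subseteq V$ is *separated* if the $Z_i$, $i\in B$, are mutually independent given $Z_{V\setminus B}$. Let $\chi\ge2$ be the least number of separated sets that partition $V$. The source is *bipartite* if $\chi=2$.

Singletons are separated, so $\chi\le m$. If $P$ factorizes over the edges of a graph, every independent set of the graph is separated. Thus Markov trees, restricted Boltzmann machines and Ising models on grids are bipartite.

We also allow *pairwise keys of rate $w\ge0$*. Each pair $e$ of users then shares a further variable $Y_e$ of entropy $w$, independent of everything else. User $i$ observes $\hat Z_i=(Z_i,(Y_e)_{e\ni i})$. In that setting $C_S,R_S,R_{CO}$ and $\mathscr R$ refer to $\hat Z_V$, while $\gamma,\chi,\mathcal H$ and $\rho$ refer to $Z_V$. The case $w=0$ is the original model.

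## IV. Main results

We start with a converse and an inner bound, and then show where they meet.

**Theorem 4.1.** *Suppose $\hat Z_V$ is of Type S, and let $B_1,B_2$ be disjoint separated sets for $Z_V$. If $(C_S,r_V)\in\mathscr R$, then some $h\in\mathcal H$ satisfies*
$$r_i\ge H(\hat Z_i)-C_S-h_i\qquad\text{for all } i\in B_1\cup B_2.\tag{4.1}$$
*Consequently $R_S\ge R_{CO}-\frac{\chi}{2}\rho$.*

*Proof.* See Appendix B for (4.1). It implies
$$\sum_{i\in B_1\cup B_2}[H(\hat Z_i)-C_S-r_i]\le\rho .$$
Add this over all pairs from a partition into $\chi$ separated sets. By (3.1), $(\chi-1)(R_{CO}-r(V))\le\binom\chi2\rho$. ∎

For a protocol $U$ and a nonempty $C\subseteq V$, define
$$g(C)=\sum_\tau\max_{j\in C}I_{\tau j}.$$
Then $g(\{j\})=I(U\wedge Z_j)$ and $g(V)=I(U\wedge Z_V)$.

**Theorem 4.2.** *For any source and any protocol, $(r_K,r_V)\in\mathscr R$ whenever $0\le r_K\le g(V)-r(V)$ and*
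$$r(B)\ge g(V)-g(V\setminus B)\qquad\text{for all }\emptyset\ne B\subsetneq V.\tag{4.2}$$

*Proof.* See Appendix C. ∎

These are the omniscience constraints of a hypergraphical source with entropy function $g$. To apply them, put
$$X(C)=\sum_{j\in C}g(\{j\})-g(C)=\sum_\tau\Big[\sum_{j\in C}I_{\tau j}-\max_{j\in C}I_{\tau j}\Big].$$
This function is nondecreasing in $C$ and vanishes on singletons. For a decoupling protocol, (3.2) gives $X(V)=(m-1)\gamma$.

**Corollary 4.1.** *Suppose a decoupling protocol satisfies*
$$X(C)\le(|C|-1)\gamma\qquad\text{for all nonempty }C\subseteq V.\tag{4.3}$$
*Then the source is of Type S, and $C_S$ is achieved at the rates $r_i=H(Z_i)-C_S-H(Z_i|U)$. Their sum is $R_{CO}-H(Z_V|U)$.*

*Proof.* Take $r_i=g(\{i\})-\gamma$. Then $g(V)-r(V)=\gamma$, and (4.2) for $B=V\setminus C$ is (4.3). So the key rate $\gamma$ is achievable, and $C_S\le\gamma$ forces equality. ∎

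A *Markov tree* is a source that factorizes over the edges of a tree on $V$. Call it *balanced* if $I(Z_u\wedge Z_v)$ is the same for all edges $uv$. Every two-user source and every stationary Markov chain is balanced.

**Theorem 4.3.** *For a balanced Markov tree, $(C_S,r_V)\in\mathscr R$ if and only if some $h\in\mathcal H$ satisfies*
$$r_i\ge H(Z_i)-C_S-h_i\qquad\text{for all }i\in V.\tag{4.4}$$
*In particular, $R_S=R_{CO}-\rho$.*

*Proof.* The source is bipartite. By Theorem 4.1 and Corollary 4.1, it suffices to prove (4.3) for every decoupling protocol. Since $T(Z_V)$ is the sum of the edge mutual informations, each of them equals $\gamma$.

Given $U^{\tau-1}$, the source still factorizes over the tree. Hence $I_{\tau j}$ is nonincreasing along every path leaving the speaker. For an edge $e=uv$, put $\mu_\tau(e)=\min\{I_{\tau u},I_{\tau v}\}$. The message $U_\tau$ depends on $(Z_u,Z_v)$ only through the endpoint nearer the speaker, so
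$$I(Z_u\wedge Z_v|U^{\tau-1})-I(Z_u\wedge Z_v|U^{\tau})=\mu_\tau(e).$$
Summing over $\tau$ gives $\sum_\tau\mu_\tau(e)=\gamma$.

Fix $j_0\in C$. For $j\in C\setminus\{j_0\}$, let $e_j$ be the first edge on the path from $j$ to $j_0$. Consider the path from the speaker $i_\tau$ to $j_0$.

- If $j$ is off this path, then $I_{\tau j}=\mu_\tau(e_j)$.
- If $j\neq j_0$ is on it and $j'$ is the next member of $C$ along it, then $I_{\tau j'}\le\mu_\tau(e_j)$.

These bounds cover every member of $C$ except the first one on the path, whose value is at most $\max_{j\in C}I_{\tau j}$. Therefore
$$X(C)\le\sum_{j\in C\setminus\{j_0\}}\sum_\tau\mu_\tau(e_j)=(|C|-1)\gamma .\qquad∎$$

For a tree PIN with equal weights, $\mathcal H=\{0\}$, and (4.4) recovers the degree formula of [6] at capacity.

Now return to the example of Section II, on any tree. An edge $uv$ has cross-ratio $(1-p)^2/p^2\ne1$, and multiplication by $f_u f_v$ preserves this ratio unless it fixes an endpoint. So every transcript of a decoupling protocol fixes $Z_u$ or $Z_v$, and
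$$h_u+h_v=H(Z_u\oplus Z_v|U)\le H_b(p).\tag{4.5}$$
Suppose $m\ge3$ and every internal vertex is adjacent to a leaf. Pair each internal vertex with one of its leaves. Then (4.5) shows that announcing the internal vertices is optimal, so $R_S$ is $H_b(p)$ times their number.

For the chain with $m=5$, apply (4.5) to the two end edges. Conditional independence gives $h_3\le H(Z_3|Z_2,Z_4)$. Announcing $Z_2$ and $Z_4$ attains all three bounds, which proves (2.1).

For $m=6$, a best fixed choice announces $Z_2$, $Z_5$ and one of $Z_3,Z_4$. This can be improved. Given $Z_2=Z_5$, the bits $Z_3,Z_4$ are exchangeable and biased. Let user 3 send a bit that moves the mean of $Z_3$ by $\pm t$. The mean of $Z_4$ then moves by $\pm\lambda t$, with $0<\lambda<1$. Let whichever bit now has the smaller entropy be announced. The hidden entropy is
$$H(Z_3,Z_4)-\tfrac12[H(Z_3)+H(Z_4)]+\tfrac12|H(Z_3)-H(Z_4)|,$$
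evaluated under the posterior. On average, the first two terms change by $O(t^2)$, while the last grows linearly in $t$. So small $t>0$ gives a strict gain.

With pairwise keys, we need neither a tree nor balance.

**Theorem 4.4.** *Let $Z_V$ be any source, with pairwise keys of rate $w\ge2\gamma$. Then*
$$\rho\le R_{CO}-R_S\le\tfrac{\chi}{2}\rho.$$
*If $Z_V$ is bipartite, then $R_S=R_{CO}-\rho$, and the capacity-achieving rates are exactly those satisfying (4.4) with $H(\hat Z_i)$ in place of $H(Z_i)$.*

*Proof.* Take a decoupling protocol for $Z_V$, and then announce each $Y_e$ in a separate round. This decouples $\hat Z_V$ and leaves the same hidden entropies. It replaces $\gamma$ by $\gamma+wm/2$, and adds $w\binom c2$ to $X(C)$, where $c=|C|$.

The original $X(C)$ is at most $(m-1)\gamma$. So for $c\ge2$, condition (4.3) follows from
$$(m-1)\gamma+w\tbinom c2\le(c-1)\big(\gamma+\tfrac{wm}2\big).$$
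This rearranges to $(m-c)\gamma\le\frac w2(c-1)(m-c)$, which holds. Apply Corollary 4.1 and Theorem 4.1. ∎

Symmetry can take the place of the keys. A graph is *arc-transitive* if its automorphisms act transitively on ordered pairs of adjacent vertices. Bipartite examples include even cycles, hypercubes and square tori of even side.

**Theorem 4.5.** *Let $G=(V,E)$ be a connected arc-transitive bipartite graph of degree $d$, with $m\ge4$. Let*
$$P(z_V)\propto\exp\Big(\beta\sum_{uv\in E}\phi(z_u,z_v)\Big),$$
*where $\phi$ is symmetric, $|\phi|\le1$, and $|\beta|\le1/(4dm(m-1))$. Then $R_S=R_{CO}-\rho$.*

*Proof.* See Appendix D. ∎

The definition of $\rho$ involves one sample but arbitrarily many rounds. We next remove the rounds, following the envelope method of Ma and Ishwar [11] and of [3].

A *state* is a tuple $x=(x_i)_{i\in V}$, where $x_i$ is a distribution on the alphabet of $Z_i$. Let $\mathcal X$ be the set of states and $x^0$ the tuple of uniform distributions. Put
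$$Q_x(z_V)=P(z_V)\prod_i|Z_i|\,x_i(z_i).$$
Let $\eta_i(x)$ and $\kappa(x)$ be the total mass of $Q_x$ multiplied by $H(Z_i)$ and $T(Z_V)$, respectively, evaluated under the normalized $Q_x$. Set both to zero if $Q_x=0$. They are continuous and nonnegative on $\mathcal X$. Write $\eta=\sum_i\eta_i$ and $\mathcal D=\{x:\kappa(x)=0\}$.

**Theorem 4.6.** *We have $\rho=\Phi(x^0)$, where $\Phi$ is the least nonnegative function on $\mathcal X$ that is concave in each $x_i$ and is at least $\eta$ on $\mathcal D$. Moreover, there is an algorithm that, given a rational $P$ and $\epsilon>0$, computes $\rho$ to within $\epsilon$.*

*Proof.* See Appendix E. ∎

Braverman and Schneider [12] proved computability for two-party information complexity by bounding the number of rounds. Our proof uses polynomial certificates instead, and applies to any number of users.

Finally, the formula fails for some sources that are not bipartite.

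**Proposition 4.1.** *Let $P(z_1,z_2,z_3)=(1+\theta z_1z_2z_3)/8$ on $\{\pm1\}^3$. For all sufficiently small $\theta>0$, this source is of Type S and $R_S<R_{CO}-\rho$.*

*Proof.* Given any one bit, the other two have cross-ratio different from 1. So a decoupling protocol leaves at most one bit undetermined, and $\rho\le1$.

Now use two samples, paired as in von Neumann's extractor. Users 1 and 2 each announce the product of their two bits. User 3 then knows the product $\sigma$ of all six bits. If $\sigma=-1$, user 3 says "stop" with probability $2/3$. In all other cases user 3 says "continue", and users 1 and 2 announce their bits.

On the event $\sigma=-1$, all outcomes have the same probability $(1-\theta^2)/64$. Hence "stop" leaves three independent uniform bits, and the protocol is decoupling. As $\theta\to0$, its hidden entropy tends to
$$\tfrac13\cdot3+\tfrac23\,[1+H_b(\tfrac14)]=3-\tfrac12\log3>2.2 .$$

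Run the three cyclic relabelings of this protocol on separate pairs of samples. In a round whose listeners are $j$ and $l$, the three two-element sets receive a total contribution to $X$ of
$$I_{\tau j}+I_{\tau l}+\min\{I_{\tau j},I_{\tau l}\}\le\tfrac32(I_{\tau j}+I_{\tau l}).$$
By (3.2) and symmetry, each such set has $X(C)\le\gamma$ per sample. Corollary 4.1, applied to blocks of six samples, gives $R_{CO}-R_S>1.1$ for small $\theta$. ∎

## V. Extensions and challenges

Every Markov tree becomes balanced once all edges above the minimum mutual information are contracted. Merging users in this way preserves $C_S$ and cannot increase $R_S$. Theorem 4.3 therefore gives a computable lower bound for every Markov tree. We have not determined $R_S$ for unbalanced trees without pairwise keys.

We have also not characterized the rates needed below capacity. Theorem 4.2 still applies there. However, the users need not end up independent, so our converse does not.

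For bipartite sources of Type S, the remaining difficulty is that an optimal protocol may violate (4.3). A better converse would have to account for the cost of cooperative decoding. For sources that are not bipartite, Proposition 4.1 shows that one-sample protocols are insufficient. It would be interesting to know the best factor in Theorem 4.4.

## Appendix A. Approximate decoupling

Feed a protocol independent uniform inputs, extending its kernels arbitrarily where they are undefined. Let $\pi(u)$ be the probability of transcript $u$. The posterior is a product distribution, hence a state $x^u$.

A message from user $i$ splits $x_i$ into a finite convex combination and leaves the other components unchanged. Conversely, every such splitting is realized by a message. Under the true source, $P(u,z_V)=\pi(u)Q_{x^u}(z_V)$. Therefore
$$H(Z_i|U)=\sum_u\pi(u)\eta_i(x^u),\qquad T(Z_V|U)=\sum_u\pi(u)\kappa(x^u).\tag{A.1}$$
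Announcing all inputs leads to states in $\mathcal D$.

**Lemma A.1.** *For every $\epsilon>0$ there is $\delta>0$, depending only on $P$ and $\epsilon$, with the following property. Every protocol $U$ with $T(Z_V|U)\le\delta$ extends to a decoupling protocol $U'$ with $H(Z_i|U')\ge H(Z_i|U)-\epsilon$ for all $i$.*

*Proof.* Let $a=\max_i|Z_i|$ and $0<t<1/a$. By compactness, there is $\kappa_t>0$ such that $\kappa\ge\kappa_t$ at every state whose sup-distance from $\mathcal D$ exceeds $t^2$. These states have $\pi$-probability at most $\delta/\kappa_t$. At them, announce all inputs.

Any other state $x$ is within $t^2$ of some $y\in\mathcal D$. Form $y'$ by deleting the entries of $y$ that are smaller than $t$ and renormalizing. Restricting a product measure to a box gives a product measure or zero, so $y'\in\mathcal D$. Entrywise,
$$x_i\ge\vartheta y_i',\qquad\text{where }\vartheta=(1-t)(1-at).$$
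Each user can therefore split $x_i$ so as to reach $y_i'$ with $\pi$-probability $\vartheta$. With probability $\vartheta^m$ the state becomes $y'$. Otherwise, announce all inputs.

As $t\to0$, we have $\vartheta\to1$ and $\|x-y'\|\to0$ uniformly. Each $\eta_i$ is bounded, nonnegative and uniformly continuous. The claim follows from (A.1) by choosing first $t$ and then $\delta$. ∎

## Appendix B. Proof of Theorem 4.1

Take a sequence of schemes achieving $(C_S,r_V)$, with error probability $\epsilon_n\to0$. Let $K_i$ be user $i$'s estimate of the key. Regard $K_1$ as one last message, so that $W=(F,K_1)$ is a protocol for $\hat Z_V^n$.

*Step 1: the users end up almost independent.* Let $v_i$ be the sum of $I(M\wedge\hat Z_i^n\mid\text{earlier messages})$ over the messages $M$ in $F$ not sent by user $i$. Put $\Delta=T(\hat Z_V^n|W)$. By (3.2) and the Type S assumption,
$$n(m-1)C_S=\sum_iv_i+\sum_{i\ne1}I(K_1\wedge\hat Z_i^n|F)+\Delta.\tag{B.1}$$
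For $i\ne1$, we have the Markov chain $K_1-(\hat Z_i^n,F)-K_i$. Fano's inequality and secrecy give
$$I(K_1\wedge\hat Z_i^n|F)\ge I(K_1\wedge K_i|F)\ge(1-3\epsilon_n)\log|K|-o(n).$$
Since $\log|K|\ge nC_S-o(n)$, equation (B.1) forces
$$\log|K|=nC_S+o(n),\qquad v_i=o(n),\qquad\Delta=o(n).$$
The chain rule gives $I(W\wedge\hat Z_i^n)\le H(F_i)+v_i+\log|K|$. Hence
$$r_i\ge H(\hat Z_i)-C_S-\tfrac1nH(\hat Z_i^n|W)-o(1).\tag{B.2}$$

*Step 2: a protocol for one sample.* For $1\le t\le n$, let $\Lambda_t$ consist of:

- all the pairwise keys;
- the samples $Z_{i,s}$ with $s<t$ and $i\notin B_2$;
- the samples $Z_{i,s}$ with $s>t$ and $i\notin B_1$.

The variable $\Lambda_t$ is independent of $Z_{V,t}$. The other samples that it omits are the pasts of the users in $B_2$ and the futures of the users in $B_1$. Both sets are separated. So, given $\Lambda_t$, these omitted sequences are independent across users and independent of $Z_{V,t}$. They act as private randomness, and $(\Lambda_t,W)$ is a protocol for $Z_{V,t}$.

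Extend this protocol by letting the users outside $B_1\cup B_2$ announce their $t$-th samples. Call the result $U^{(t)}$.

*Step 3: it is almost decoupling.* Write $-i$ for $V\setminus\{i\}$. For $i\in B_1$, the pair $(U^{(t)},Z_{-i,t})$ is a function of $(W,Z_i^{t-1},\hat Z_{-i}^n)$, while $U^{(t)}$ contains $(W,Z_i^{t-1})$. Also, $\hat Z_{-i}^n$ determines all the pairwise keys. Thus
$$
\begin{aligned}
H(\hat Z_i^n|W)-\Delta&\le H(Z_i^n|\hat Z_{-i}^n,W)\\
&\le\sum_tH(Z_{i,t}|Z_{-i,t},U^{(t)})\\
&\le\sum_tH(Z_{i,t}|U^{(t)})\\
&\le H(\hat Z_i^n|W).
\end{aligned}\tag{B.3}
$$
The same holds for $i\in B_2$, with time reversed.

Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Then $U=(J,U^{(J)})$ is a protocol for $Z_{V,J}\sim P$. By (B.3),
$$T(Z_{V,J}|U)\le\sum_{i\in B_1\cup B_2}I(Z_{i,J}\wedge Z_{-i,J}|U)\le\frac{m\Delta}{n}\to0,$$
and, for $i\in B_1\cup B_2$,
$$H(Z_{i,J}|U)\ge\tfrac1nH(\hat Z_i^n|W)-o(1).$$
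Lemma A.1, inequality (B.2) and the compactness of $\mathcal H$ now give (4.1). ∎

## Appendix C. Proof of Theorem 4.2

Fix $\epsilon>0$. We use public randomness, remove it at the end, and ignore the rounding of lengths to integers.

*Step 1: making the protocol deterministic.* We use the strong functional representation lemma [13]. For finite random variables $A,A'$, it states that $A'$ can be realized as a function of $A$ and of a variable $S$ independent of $A$, with
$$H(A'|S)\le I(A\wedge A')+\log(I(A\wedge A')+1)+4.$$
Identifying $S$ with the function it specifies, we may take it to be finite.

Let $(\bar Z_V,\bar U)$ consist of $N$ independent copies of $(Z_V,U)$. For each $\tau$ and each value of $\bar U^{\tau-1}$, apply the lemma to the conditional law of $(\bar Z_{i_\tau},\bar U_\tau)$, using fresh randomness. Let $S_\tau$ collect the randomness for round $\tau$, and let $S=(S_\tau)_\tau$ be public.

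The law of $(\bar Z_V,\bar U)$ is unchanged. The message $\bar U_\tau$ is now a function of $(\bar Z_{i_\tau},\bar U^{\tau-1},S_\tau)$, and by Jensen's inequality
$$H(\bar U_\tau|\bar U^{\tau-1},S_\tau)\le NI_{\tau i_\tau}+O(\log N).$$
Since $S_\tau$ is independent of $(\bar Z_V,\bar U^{\tau-1})$, we also have $I(\bar U_\tau\wedge\bar Z_j|\bar U^{\tau-1},S_\tau)\ge NI_{\tau j}$. For large $N$, therefore,
$$H(\bar U_\tau|\bar U^{\tau-1},\bar Z_j,S)<N(I_{\tau i_\tau}-I_{\tau j}+\epsilon).\tag{C.1}$$
Moreover,
$$H(\bar U|S)=I(\bar U,S\wedge\bar Z_V)\ge Ng(V).\tag{C.2}$$

*Step 2: packets.* A *block* consists of $n$ independent copies of $(\bar Z_V,S)$. For each $\tau$, hash the block's sequence $\bar U_\tau^n$ to a random bit string. By (C.1) and the Slepian–Wolf theorem, a user $j$ who knows the earlier rounds can decode $\bar U_\tau^n$ from the first $nN(I_{\tau i_\tau}-I_{\tau j}+\epsilon)$ bits. The error probability vanishes as $n\to\infty$.

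Order the users as $j_1=i_\tau,j_2,\dots,j_m$ by nonincreasing $I_{\tau j}$. Cut the string into $m-1$ consecutive *packets*, so that the first $\ell$ packets form the prefix needed by $j_{\ell+1}$. Call $j_1,\dots,j_\ell$ the *owners* of packet $(\tau,\ell)$.

Order all $k(m-1)$ packets of the block lexicographically. Once the earlier packets have reached everyone, every owner of a packet can compute it.

For $\emptyset\ne B\subsetneq V$, the packets of round $\tau$ whose owners all lie in $B$ have total length at most $nN(I_{\tau i_\tau}-\max_{j\notin B}I_{\tau j}+\epsilon)$. Over all rounds, their total length is at most
$$nN\,[g(V)-g(V\setminus B)+k\epsilon].\tag{C.3}$$

*Step 3: delivery.* Process $b$ blocks in $b+k(m-1)-1$ slots. Slot $t$ delivers packet number $s$ of block $t-s+1$, for every $s$ for which that block exists. By induction, the owners know these packets at the start of the slot. Each user $i$ broadcasts $nN(r_i+(k+1)\epsilon)$ fresh random hash bits of the slot's packets that it owns.

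Consider a user $j$ and a wrong candidate for the slot's packets that is correct on those $j$ owns. Let $\mathcal J$ be the set of packets on which it is wrong, and let $B$ be the union of their owner sets. Then $j\notin B$. Every user in $B$ hashes an altered input, so the candidate passes all checks with probability at most
$$2^{-nN(r(B)+(k+1)\epsilon)}.$$
The logarithm of the number of candidates with this $\mathcal J$ is at most (C.3). By (4.2) and a union bound over $j$ and $\mathcal J$, all users decode the slot with probability tending to one.

For fixed $b$, everyone thus recovers $\bar U^{nb}$. Taking $b$ large makes the cost of the extra slots negligible.

*Step 4: the key.* We use privacy amplification [14] in its standard i.i.d. form. Suppose $(A^L,S^L)$ is i.i.d. and $F$ takes at most $2^{LR}$ values. Then a public random hash of $A^L$, of any rate below $H(A|S)-R$, is asymptotically uniform and independent of $F$, $S^L$ and the hash function, in variational distance.

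By (C.2), this gives a key of rate $g(V)-r(V)-O(\epsilon)$ per source sample. Some fixed value of the public randomness makes both the error probability and the variational distance vanish. The latter implies the secrecy condition. Letting $\epsilon\to0$ completes the proof. ∎

## Appendix D. Proof of Theorem 4.5

The source is bipartite, so it suffices to attain the hidden entropy of any decoupling protocol. Run its images under all automorphisms of $G$ on separate samples, in separate rounds, and normalize all quantities per sample. The total hidden entropy is unchanged. We verify (4.3).

Put $y_{ij}=\sum_{\tau:\,i_\tau=i}I_{\tau j}$. By symmetry, $y_{ij}$ has a common value $y$ on adjacent pairs. By (3.2), for every $j$,
$$\sum_{i\ne j}y_{ij}=s,\qquad\text{where }s=\frac{T(Z_V)}m=\frac{(m-1)\gamma}m.$$

Let $\partial j$ be the set of neighbors of $j$, and put $\alpha=4|\beta|d$. Given any partial transcript, the conditional laws of $Z_j$ for two values of $Z_{\partial j}$ have pointwise ratio at least $e^{-\alpha}\ge1-\alpha$. So the channel from $Z_{\partial j}$ to $Z_j$ can be simulated by erasing its input with probability $1-\alpha$. For a speaker other than $j$, this gives
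$$I_{\tau j}\le\alpha\, I(U_\tau\wedge Z_{\partial j}|U^{\tau-1}).$$

No message increases the conditional mutual information between $Z_{\partial j}$ and $Z_{V\setminus\partial j}$. A message from outside $\partial j$ reduces it by exactly $I(U_\tau\wedge Z_{\partial j}|U^{\tau-1})$. Its initial value is at most $T(Z_V)=ms$. Hence the non-neighbors of $j$ contribute at most $\alpha ms$ to $\sum_{i\ne j}y_{ij}$, and
$$dy\ge s(1-\alpha m)\ge s\,\frac{m-2}{m-1}.\tag{D.1}$$

Let $c=|C|$. The cases $c=1$ and $c=m$ of (4.3) hold with equality, so assume $2\le c\le m-1$. Let $\nu$ be the number of vertices outside $C$ with a neighbor in $C$. Then
$$X(C)\le cs-\sum_{i\notin C}\max_{j\in C}y_{ij}\le cs-\nu y.$$

The vertex connectivity of a connected edge-transitive graph equals its minimum degree [15]. Thus $\nu\ge\min\{d,m-c\}$. Also $m-c\le m-2$ and $d\le m/2\le m-2$. With (D.1), these give $\nu y\ge s(m-c)/(m-1)$. Therefore
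$$X(C)\le s\Big(c-\frac{m-c}{m-1}\Big)=(c-1)\gamma .$$
Corollary 4.1 and Theorem 4.1 finish the proof. ∎

## Appendix E. Proof of Theorem 4.6

For a bounded function $\psi$ on $\mathcal X$, let $\operatorname{env}\psi(x)$ be the supremum of the expected final value of $\psi$ over finite sequences of splittings starting at $x$. Concatenating splittings shows that $\operatorname{env}\psi$ is concave in each $x_i$. Jensen's inequality shows that it is the least majorant of $\psi$ with this property.

Take $\psi=\eta$ on $\mathcal D$ and $\psi=0$ elsewhere. At a final state outside $\mathcal D$, the users can announce all inputs without changing the value. So (A.1) gives $\rho=\operatorname{env}\psi(x^0)$, the first claim.

To compute $\rho$, we enumerate lower and upper bounds that converge to it, and stop when they are within $\epsilon$.

*Lower bounds.* Fix the speakers and the message alphabets. The kernels of decoupling protocols form a semialgebraic set defined over $\mathbb Q$. Its points with real algebraic coordinates are dense in it and can be enumerated. Their hidden entropies are computable, and entropy is continuous. The supremum of these values, over all speakers and alphabets, is $\rho$.

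*Upper bounds.* For a positive integer $s$, let $\psi_s=\eta-s\kappa$. By (A.1),
$$\operatorname{env}\psi_s(x^0)=\sup_U\Big[\sum_iH(Z_i|U)-sT(Z_V|U)\Big]\ge\rho.$$
Any protocol with nonnegative objective has $T(Z_V|U)\le s^{-1}\sum_i\log|Z_i|$. Lemma A.1 therefore shows that $\operatorname{env}\psi_s(x^0)\to\rho$ as $s\to\infty$.

Call a rational polynomial $q$ a *certificate* for $s$ if it is concave in each $x_i$ on $\mathcal X$ and $q>\psi_s$ on $\mathcal X$. Every certificate satisfies $q(x^0)\ge\rho$. Concavity is decidable by Tarski's theorem. The strict inequality can be verified in finite time whenever it holds, because $\psi_s$ is a computable continuous function on a compact set. So the certificates can be enumerated.

It remains to show that their values approach $\Psi(x^0)$, where $\Psi=\operatorname{env}\psi_s$. Being bounded and concave in each component, $\Psi$ is continuous in the relative interior of $\mathcal X$. Let $\xi$ have a smooth density with compact support in that interior, and put
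$$\Psi_t(x)=\mathbb E\,\Psi((1-t)x+t\xi),\qquad 0<t<1.$$
This function is smooth up to the boundary of $\mathcal X$ and concave in each $x_i$. As $t\to0$, we have $\Psi_t(x^0)\to\Psi(x^0)$. Uniform continuity of $\psi_s$ also gives $\Psi_t\ge\psi_s-o(1)$ uniformly.

Subtract $t\sum_i\|x_i\|_2^2$ from $\Psi_t$, and add a suitable constant that tends to zero with $t$. The result is strictly above $\psi_s$ and strongly concave in each component. Any sufficiently close $C^2$ approximation by a rational polynomial is then a certificate. Its value at $x^0$ can be made arbitrarily close to $\Psi(x^0)$. ∎
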